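# State integrals over local fields count points on the character curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Kashaev attach three state integrals to a local field and an ideally triangulated 3-manifold with torus boundary. They assert topological invariance, assuming $H_2=0$ for the face model, and conjecture a relation to point counting on the $A$-polynomial curve. We compute all three integrals for every triangulation and every local field of characteristic zero. They are torsion-weighted point counts and periods on the components of the character curve that the triangulation sees. An example shows that invariance can fail, even for strict angles. We then prove two invariance theorems with no homological hypothesis. One of them also proves, for knots in $S^3$, the conjecture of Kalelkar, Schleimer and Segerman that a single triangulation yields all factors of the $A$-polynomial.

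## 1. Introduction

### 1.1 What was known

The three state integrals of [GK] are:

- a face model $\mathcal F_T$;
- an edge model $\mathcal E_T$ with states in $F^\times$;
- an edge model $\hat{\mathcal E}_T$ whose states are characters of $F^\times$.

The main theorem [GK, Theorem 5.1] asserts that $\mathcal F_T$, for ordered triangulations $T$ with nonnegative angles, is a topological invariant when $H_2(M;\mathbb Z)=0$. The relation to the $A$-polynomial is conjectured there and checked in examples. Fang [F] computes more examples of $\mathcal E_T$.

The preprint [P] rewrites a $p$-adic character state integral as an integral over the $\mathbb Q_p$-points of the gluing curve. Under a nondegeneracy condition, it proves that the sum over conductors stabilises to that integral. I know [P] only from excerpts, and do not compare its condition with mine.

Ming and Wu [MW] proved the conjecture of [DG] that the 1-loop invariant equals the adjoint torsion, for essential triangulations of hyperbolic manifolds.

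Gluing equations can miss components of the character variety [Se]. Kalelkar, Schleimer and Segerman [KSS] construct a triangulation that sees any *one* suitable representation. They conjecture that every one-cusped hyperbolic manifold has a triangulation yielding *all* factors of its $A$-polynomial.

### 1.2 Intrinsic invariants

Throughout, $F$ is a local field of characteristic zero with a Haar measure and modulus $\|\cdot\|$, and $B=F^\times$. A top-degree form $\eta$ defines a measure $|\eta|$.

Let $M$ be a compact connected oriented 3-manifold whose boundary is one torus, and let $\pi=\pi_1M$. Fix a positive basis $\mu,\lambda$ of $H_1(\partial M)$ such that $\lambda$ has finite order $n_\lambda$ in $H_1(M)$. Let $\mathcal P$ be the set of *cusps*, meaning boundary components of the universal cover $\tilde M$.

A *framed representation* is a homomorphism $\rho:\pi\to \mathrm{PGL}_2$ with an equivariant map $\xi:\mathcal P\to\mathbb P^1$. Let $X$ be the $\mathbb Q$-variety of conjugacy classes of framed representations for which $\xi$ takes at least three values. Its charts are obtained by sending three cusps to $0,1,\infty$. A point $x\in X(F)$ has two peripheral invariants.

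- The *holonomy* $h=(m,\ell)=(h_\mu,h_\lambda)$. If a cusp is placed at $\infty$, a peripheral element $\gamma$ acts by $w\mapsto h_\gamma w+\text{const}$.
- The obstruction $o(x)\in H^2(M,\partial M;B)$ to lifting $\rho$ to $\mathrm{GL}_2(F)$ so that each peripheral group fixes its line $\xi(c)$ pointwise. It plays the role of the half-longitude of [GK].

Call a component of $X$ *regular* if $h$ is nonconstant on it and $\dim H^1(M;\mathfrak{sl}_2)=1$ at its general point, for the adjoint action. We shall see that regular components are curves. Their union $C$ is mapped by $h$, with finite fibres, to the $\mathrm{PGL}_2$ $A$-polynomial curve.

Let $\tau_\gamma$ be Porti's adjoint torsion [Po]. The torsion form $\omega=\pm\, d\log h_\gamma/(2\tau_\gamma)$ is recalled in §3. For $s,t\in\mathbb R$ put
$$\nu=\|m\|^s\|\ell\|^t\,|\omega|\qquad\text{on } C(F).$$
For a union $C'$ of components of $C$, define
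$$\mathcal F[C'](o)=\kappa\sum_{x\in C'(F),\ o(x)=o}\frac{\|m(x)\|^s\|\ell(x)\|^t}{\|\tau_\lambda(x)\|},$$
$$\mathcal E[C']=\kappa'\,\frac{h_*(\nu|_{C'(F)})}{|d\log m\wedge d\log\ell|},\qquad \hat{\mathcal E}[C']=\int_{C'(F)}\nu\ \in[0,\infty].$$
Statements about $\mathcal F$ are understood outside a finite set of classes $o$. The constants are
$$\kappa=\frac{\#H^1(M,\partial M;B)}{\|n_\lambda\cdot\#\mathrm{Tors}\,H_1(M)\|},\qquad \kappa'=\|2\|\cdot\#H^1(M,\partial M;\mathbb Z/2),$$
except that $\kappa=1$ if $H_2(M)\neq0$. For knots in $S^3$, $\kappa=1$ and $\kappa'=\|2\|$.

Taking $C'=C$ gives topological invariants $\mathcal F_M,\mathcal E_M,\hat{\mathcal E}_M$.

### 1.3 Results

The integrands of [GK] are products of distributions, so an evaluation rule is needed. We use the rule of their computations [GK, Lemmas 2.7–2.8 and §§6–8].

> **Rule (R).** Integrate out characters by Fourier inversion. Then interpret $\delta(f)$ as the Gelfand–Leray measure on the set of solutions at which $f$ is a submersion. For isolated solutions this gives the sum of $1/\|\mathrm{Jac}\,f\|$.

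An angle structure is a pair $\theta=(\dot\theta,\ddot\theta)$ of real and $B$-valued angles. It is *strict* if all real angles are positive. Let $\dot\mu,\dot\lambda$ be the holonomies of $\dot\theta$, and set $(s,t)=(\dot\lambda/2,-\dot\mu/2)$.

The part $\ddot\theta$ has a holonomy in $B^2$ and a class $o(\ddot\theta)$, both defined in §2. We regard $\mathcal E_T$ as a distribution on $B^2$ by summing over the finitely many gauge classes of $\ddot\theta$ with given holonomy.

The gluing variety $V_T$ is an open subset of $X$. Let $C_T$ be the union of the regular components that meet it.

**Theorem A (the point-counting conjecture).** *For every $M$, $T$, $\theta$ and $F$,*
$$\mathcal F_T(\theta)=\mathcal F[C_T]\big(o(\ddot\theta)\big),\qquad \mathcal E_T=\mathcal E[C_T],\qquad \hat{\mathcal E}_T=\hat{\mathcal E}[C_T].$$
*If $H_2(M)\ne0$, an infinite volume factor is first removed from $\mathcal F_T$, as in §2.4.*

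**Theorem B.** *Every $M$ has an ideal triangulation $T$ such that $V_T$ meets every component of $X$ on which $h$ is nonconstant. For every such $T$, the three state integrals equal $\mathcal F_M,\mathcal E_M,\hat{\mathcal E}_M$. If $M$ is a knot exterior in $S^3$, the gluing equations of $T$ yield every factor of the $A$-polynomial that comes from irreducible representations.*

For general $M$, this gives the conjecture of [KSS] except for factors arising only from framings with at most two values. Those representations are reducible or dihedral, and no triangulation can see such a framing.

The next theorem concerns positively angled triangulations, as in [GK]. Consider sequences of shapes that leave every compact set while all edge products tend to $1$. Let $\mathcal N_T\subset B^2$ be the set of limits of their holonomies. This is where the push-forward defining the state integral fails to be proper.

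**Theorem C.** *Suppose $\theta$ is strict.*

1. *$\mathcal E_T=\mathcal E_M$ outside $\mathcal N_T$. If $\mathcal N_T$ is finite, all three state integrals equal the invariants of $M$.*
2. *If $T$ is nondegenerate over $F$ in the sense of §5, then again all three equal the invariants of $M$. Moreover, the integral over characters defining $\hat{\mathcal E}_T$ is summable to $\hat{\mathcal E}_M<\infty$, without appeal to rule (R). For $F=\mathbb R$ this is the Mellin–Barnes integral of [GK].*

Some hypothesis is necessary.

**Theorem D.** *There is a one-cusped hyperbolic $M$ with $H_2(M)=0$ and two ordered, strictly angled triangulations $T,T'$, related by one angled 2–3 move, such that $\mathcal F_T\ne\mathcal F_{T'}$ and $\mathcal E_T\neq\mathcal E_{T'}$ for every $F$. Thus, under rule (R), [GK, Theorem 5.1] is false as stated.*

**Scope.** I do not treat positive characteristic. The triangulations of Theorem B need not be ordered or positively angled, but the formulas (2.3) below require neither. Rule (R) discards non-regular components, and Remark 3.3 explains why.

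## 2. The three integrals come from one measure

### 2.1 Gluing data

Let $T$ have $N$ tetrahedra, and hence $N$ edges. In a positively oriented tetrahedron $0123$, call the edge pairs $01|23$, $02|13$, $03|12$ by $a,b,c$. Orient $\partial M$ so that these occur counterclockwise in each cusp triangle.

Let $\mathcal A$ be the set of assignments of a triple $(\zeta_a,\zeta_b,\zeta_c)\in B^3$ with product $-1$ to each tetrahedron. It is a torsor under the torus $\mathcal A_0$ of assignments with product $1$.

Let $g_e$ be the product around the edge $e$. Since $\prod_e g_e=1$, we omit one edge and obtain $g:\mathcal A\to B^{N-1}$. Represent $\mu,\lambda$ by simple normal curves. The product of the corners cut off on the left, divided by those on the right, defines $h=(m,\ell):\mathcal A\to B^2$.

An angle structure consists of $\ddot\theta\in g^{-1}(1)$ and real angles $\dot a,\dot b,\dot c$, with sum $1$ in each tetrahedron and $2$ around each edge.

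Let $Y\subset\mathcal A$ be the set of *shapes*, where every triple has the form
$$(z,z',z'')=\Big(z,\frac1{1-z},1-\frac1z\Big).$$
Then $V_T(F)=Y\cap g^{-1}(1)$. Taking cross-ratios
$$z=\frac{(w_0-w_2)(w_1-w_3)}{(w_0-w_3)(w_1-w_2)},\qquad w_i=\xi(i),$$
identifies $V_T$ with the open subset of $X$ where $\xi$ distinguishes the two ends of every lifted edge. The two meanings of $h$ agree there.

We use the Neumann–Zagier theorem [NZ, N]. *For the symplectic form $\sum d\log\zeta_a\wedge d\log\zeta_b$, the $N+1$ components of $(\log g,\log h)$ are independent. Their Poisson brackets vanish, except that $\{\log m,\log\ell\}=\pm2$.*

The Hamiltonian flows of the $\log g_e$ form the *gauge action* of $B^N/B$. Its tangent space is the symplectic orthogonal of $\ker d\log g$, and it equals $\ker d\log g\cap\ker d\log h$. Taking orthogonals gives:

**(2.1)** If $L$ is a Lagrangian subspace and $d\log g|_L$ is onto, then $(d\log g,d\log h)|_L$ is injective.

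Completing to Darboux coordinates shows that the Gelfand–Leray form of $g^{-1}(1)\subset\mathcal A$ is
$$\pm\tfrac12\,\mathrm{vol}_{B^N/B}\wedge d\log m\wedge d\log\ell.\tag{2.2}$$

### 2.2 A larger gauge group

Give each tetrahedron six edge coordinates $x_{ij}=x_{ji}\in B$, up to a common scalar. Let
$$\partial:(B^6/B)^N\to(B^3/B)^{2N}$$
record the mismatch across each face, and put $S=\ker\partial$. Define $\sigma:(B^6/B)^N\to\mathcal A_0$ by
$$\sigma_{ij}=\frac{x_{ik}x_{jl}}{x_{il}x_{jk}}\qquad(ijkl\text{ positively oriented}).$$

Given $\zeta\in g^{-1}(1)$, choose $y^f_{ij}=1/y^f_{ji}\in B$, for each face $f$ and each side $ij$ of $f$, such that $y^{ijl}_{ij}=\zeta_{ij}\,y^{ijk}_{ij}$. This is possible because $g(\zeta)=1$, and the choice is unique up to one scalar per edge. The cochain $f\mapsto(y_{ij}^fy_{jk}^fy_{ki}^f)^{-1}$ is a cocycle, since $(\zeta_a\zeta_b\zeta_c)^2=1$. Its class is $o(\zeta)\in H^2(M,\partial M;B)$.

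On $V_T(F)$ this is the class of §1.2. To compute that obstruction, one chooses equivariantly an isomorphism of lines $\varphi_{ij}:\xi(j)\to\xi(i)$ for each edge, and composes around each face. Let $\mathrm{pr}^k_{ij}:\xi(j)\to\xi(i)$ be the projection along $\xi(k)$. These projections compose to $-1$ around a face. So $y^{ijk}_{ij}=-\mathrm{pr}^k_{ij}/\varphi_{ij}$, which is an admissible choice, gives the same cocycle.

**Lemma 2.1.**

1. *There is an exact sequence $1\to B^N/B\to S\to H^1(M;B)\to1$, and $\operatorname{coker}\partial=H^2(M;B)$. This also holds with $\mathbb Z$ in place of $B$.*
2. *On $S$ we have $g\sigma=1$, and $h\sigma$ is, up to inversion, the restriction to $\partial M$ of the class in $H^1(M;B)$. On $B^N/B$, $\sigma$ is the gauge action.*
3. *The $\sigma(S)$-orbits in $g^{-1}(1)$ are the fibres of $o$.*
4. *$\ker\sigma|_S\cong H^1(M,\partial M;B)$, and $\ker\sigma|_{B^N/B}$ is its 2-torsion subgroup.*

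*Proof.* (1) Lift an element of $S$ to $(B^6)^N$. The scalars across faces form a 1-cochain on the dual spine. It is a cocycle because each edge coordinate returns to itself around its edge. Conversely, given a cocycle, one solves for the coordinates around each edge separately. The class is trivial exactly for globally defined edge coordinates.

Similarly, multiplying prescribed mismatches around each edge gives a 2-cochain on the spine. It is defined up to coboundaries, and it is the only obstruction to realising them.

(2) Give the side $jk$ of the cusp triangle at $i$ the length $x_{jk}/(x_{ij}x_{ik})$. Then $\sigma_{ij}$ is the ratio of the two lengths at the corner $ij$. So products along closed normal curves telescope, leaving only the scalars across faces. Scaling $x_{01}$ by $u$ multiplies $(\sigma_a,\sigma_b,\sigma_c)$ by $(1,u^{-1},u)$, which is the flow of $\log\zeta_a$.

(3) The formula $y_{ij}=x_{jk}/x_{ik}$ identifies $B^3/B$ with the triples of product $1$, and it gives $y^{ijl}_{ij}/y^{ijk}_{ij}=\sigma_{ij}$. So $\sigma(S)$ preserves $o$.

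Conversely, suppose $o(\zeta\eta)=o(\zeta)$. After rescaling along edges, the ratio of the two choices of $y$ has product $1$ around every face. It therefore defines an element of $B^3/B$ on every face. In a tetrahedron, the obstruction to fitting together the three faces at a vertex is $(\eta_a\eta_b\eta_c)^{\pm1}=1$. Hence $\eta\in\sigma(S)$.

(4) The equation $\sigma=1$ says that $y^f_{ij}$ does not depend on $f$. So $y$ is a 1-cocycle on the one-vertex complex $M/\partial M$, and by the proof of (3) every cocycle occurs. In each tetrahedron, $y_{ij}=u_j/u_i$ and $x_{ij}=u_iu_j$. Hence the class of $x$ in $H^1(M;B)$ is the image of $y^{\pm2}$. Finally, $H^1(M,\partial M;B)\to H^1(M;B)$ is injective. ∎

### 2.3 Integrating out the characters

Let
$$\beta=\prod_\Delta\|z\|^{\dot b-1}\|1-z\|^{\dot a-1}|dz|,$$
a measure on $Y$. As a generalised function on $\mathcal A$, it is
$$\beta(\zeta)=\prod_\Delta\|\zeta_a\|^{-\dot c}\|\zeta_c\|^{\dot a}\,\delta_F(\zeta_c+\zeta_a^{-1}-1).$$
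We claim that
$$\mathcal F_T=\int\delta(\partial x)\,\beta(\ddot\theta\sigma(x))\,dx,\qquad \mathcal E_T=\int_{B^N/B}\beta(\ddot\theta\sigma(x))\,dx,\qquad \hat{\mathcal E}_T=\int_Y\delta(g)\,\beta.\tag{2.3}$$
These formulas need neither an ordering nor positivity, and we take them as the definition in general.

*Edge models.* The formula for $\mathcal E_T$ is the weight of [GK, Lemma 7.1 and §7.2], with one edge variable fixed.

By [GK, Lemma 7.5(a)], the weight in the character model is the Fourier transform of that weight. So it is the integral of $\prod_{ij}\alpha_{ij}(\zeta_{ij}/\ddot\theta_{ij})$ against one factor of $\beta$. Since $g(\ddot\theta)=1$, the product of the weights is
$$\hat\beta(\alpha)=\int_Y\alpha(g(z))\,\beta,\qquad\alpha\in\hat B^{N-1}.\tag{2.4}$$
Integrating over $\alpha$ gives the third formula.

*Face model.* First take a tetrahedron with weight $\bar\Psi_{a,c}$ in [GK, §5.1]. The edge weights of [GK] are built from $\bar\Psi$, so we regard these tetrahedra as positively oriented. The other convention reverses the orientation of $M$.

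Let $(\chi_i,u_i)\in\hat B\times B$ be the state on the face opposite $i$. The kinematical kernel sets the tetrahedral variable equal to $(\chi_3-\chi_2,p)$ with $p=u_3/u_2$. It also imposes $u_1=u_0u_2$ and $\chi_1=\chi_0+\chi_2$.

Write the last delta function as $\int_B(\chi_1-\chi_0-\chi_2)(v)\,dv$, and put $r=(1-p/\ddot a)/\ddot c$. The weight becomes
$$\frac{\chi_1(v_1)\chi_3(v_3)}{\chi_0(v_0)\chi_2(v_2)}\,\|p/\ddot a\|^{\dot c}\,\|1-p/\ddot a\|^{\dot a-1},\qquad(v_0,v_1,v_2,v_3)=\Big(pv,\ v,\ \frac{vr}{u_0},\ \frac r{u_0}\Big).$$

Treat $r$ as an independent variable constrained by $\delta_B$. The $(u_i,v_i)$ then range over the five-dimensional torus
$$u_1=u_0u_2,\qquad v_2=v_1v_3,\qquad v_0u_2=v_1u_3.$$
This torus is identified with $B^6/B$ by assigning the pair $(x_{jk}/x_{ik},\,x_{ij}/x_{ik})$ to the face $i<j<k$. Then $\sigma_a=1/p$ and $\sigma_c=r$. With $\zeta=\ddot\theta\sigma$, the constraint on $r$ reads $\zeta_c=1-1/\zeta_a$. Its delta function times the two norms is the factor of $\beta$.

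For a tetrahedron of the other sign, the characters, $\ddot a$, $\ddot c$ and $\sigma$ are all inverted. One gets $\zeta_c=1/(1-\zeta_a)$, with measure $\|\zeta_a\|^{\dot c-1}\|1-\zeta_a\|^{\dot a-1}|d\zeta_a|$. This is the factor of $\beta$ with $b$ and $c$ exchanged, as the orientation requires.

Each face character occurs twice, with opposite signs. Integrating it out equates the two values of $v$ on that face, while $u$ is already shared. This gives $\delta(\partial x)$ and proves (2.3).

### 2.4 Evaluation

Let $V_T^\circ\subset V_T$ be the locus where $g|_Y$ is a submersion, and put $\nu_T=\delta(g)\beta$ on $V_T^\circ(F)$. Then $\hat{\mathcal E}_T$ is the mass of $\nu_T$.

The measure $\nu_T$ is also the restriction of $\beta(\zeta)$ to $g^{-1}(1)$, multiplied by the measure of (2.2). Integrating over gauge orbits and using Lemma 2.1(4) gives
$$\mathcal E_T\,|d\log m\wedge d\log\ell|=\kappa'\,h_*\nu_T.\tag{2.5}$$
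Each fibre of $h$ contains finitely many gauge orbits, because every quotient $F^\times/(F^\times)^n$ is finite. For the same reason, each fibre of $\ell^{n_\lambda}$ contains finitely many $\sigma(S)$-orbits.

Suppose $H_2(M)=0$. Over $\mathbb Z$, the cokernel of $\partial$ has order $n_0=\#\mathrm{Tors}\,H_1(M)$. The generator of $H^1(M;\mathbb Z)$ takes the value $\pm n_\lambda$ on $\mu$. By Lemma 2.1 and Smith normal form, $\delta(\partial x)dx$ is therefore the Haar measure
$$\|n_0n_\lambda\|^{-1}\,|\mathrm{vol}_{B^N/B}\wedge d\log m|$$
on $S$. So $\mathcal F_T$ is $\kappa$ times the integral of $\beta$ over the orbit $\ddot\theta\sigma(S)$, with respect to $|\mathrm{vol}_{B^N/B}\wedge d\log m|$.

If $H_2(M)\neq0$, both $\operatorname{coker}\partial$ and $\ker\sigma|_S$ have dimension $b_2(M)$. They contribute an infinite factor independent of $\theta$. We drop it and define $\mathcal F_T$ as the same orbit integral, with $\kappa=1$.

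In both cases, (2.2) and Lemma 2.1(3) give
$$\mathcal F_T(\theta)=\kappa\sum_x\frac{\nu_T}{|\frac12d\log\ell|}(x).\tag{2.6}$$
The sum is over $x\in V_T^\circ(F)$ with $o(x)=o(\ddot\theta)$ and $d\ell\neq0$.

## 3. The measure is the torsion

The evaluation map used below comes from Siejakowski [Si] and Ming–Wu [MW]. In the setting of [MW], Proposition 3.2 is essentially the absolute value of their theorem. We need it for arbitrary $M$, $T$ and real angles, so we give a proof.

For a complex $K^0\to K^1\to K^2$ with volume forms, the torsion is
$$\tau(K)=\pm\frac{\mathrm{vol}\,K^1}{\mathrm{vol}\,K^0\cdot\mathrm{vol}\,K^2}.$$
It is a number if $K$ is acyclic. If $H^0=0$ and $H^1,H^2$ are lines, it is an isomorphism $H^1\to H^2$.

Suppose $h\ne(1,1)$. Diagonalise the peripheral group with its cusp at $\infty$, and let $\varepsilon:\mathfrak{sl}_2\to F$ be the upper left entry. Define $\phi:H^2(M;\mathfrak{sl}_2)\to F$ by applying $\varepsilon$ and evaluating on $[\partial M]$.

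The torsion form is $\omega=\phi\circ\tau(C^*(M;\mathfrak{sl}_2))$. Applying $\varepsilon$ to $H^1$ and evaluating on $\gamma$ gives $\frac12d\log h_\gamma$, so Porti's torsion is $\tau_\gamma=d\log h_\gamma/(2\omega)$. The construction works over function fields, so $\omega$ is a rational form over $\mathbb Q$, up to sign.

We first need a lemma about the torus. Decompose a torus into polygons with real corner angles $\vartheta$, summing to $n-2$ in each $n$-gon and to $2$ at each vertex. Such angles always exist because the Euler characteristic is zero.

The angle holonomy of a simple closed curve is the sum, over its passages through polygons, of $1+\sum_{\text{left corners}}(\vartheta-1)$. It is invariant under isotopy, and it is the usual holonomy for normal curves in a triangulation.

Let $\mathcal L$ be a rank one local system with monodromy $(m,\ell)\neq(1,1)$, with a basis at the centre of every cell. Let $D$ be the cochain complex of the dual decomposition, with polygons in degree $0$. It is acyclic. For a side or corner $q$ of a polygon $P$, let $J(P,q)$ be the modulus of parallel transport from $P$ to $q$ in these bases. Put
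$$\Pi=\prod_P\Big(\prod_{\text{sides }q}J(P,q)^{-1/2}\prod_{\text{corners }q}J(P,q)^{\vartheta(q)/2}\Big).$$

**Lemma 3.1.** $\|\tau(D)\|\,\Pi=\|m\|^{-\dot\lambda/2}\|\ell\|^{\dot\mu/2}$.

*Proof.* We show that the ratio of the two sides is independent of all choices.

*Bases.* Multiplying the coordinate at a polygon, an edge or a vertex by $u$ multiplies $\|\tau(D)\|$ by $\|u\|^{-1}$, $\|u\|$ or $\|u\|^{-1}$ respectively. By the angle sums, $\Pi$ changes by the inverse factor.

*Angles.* Let $\eta$ be the difference of two angle assignments. The chain $c=\sum\eta(q)[P\to q]$, summed over corners, is a real 1-cycle. The product $\Pi$ changes by $\|h_c\|^{1/2}$, and the angle holonomy of $\gamma$ changes by the intersection number $\gamma\cdot c$. If $c=c_1\mu+c_2\lambda$, then $\dot\mu$ changes by $c_2$ and $\dot\lambda$ by $-c_1$. So both sides change equally.

*Cells.* We may subdivide an edge, giving the two new corners angle $1$. We may also split a polygon by a diagonal, splitting two angles. With transported bases, neither move changes $\|\tau(D)\|$, $\Pi$ or the holonomies. These moves and their inverses relate any two decompositions.

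It remains to take one square with sides parallel to $\mu,\lambda$ and all angles $\frac12$. Transport the basis from the centre to the right side, the top side and the top right corner. Then $D$ is the Koszul complex of $(1-m^{-1},1-\ell^{-1})$, whose torsion is $\pm1$. Also $\Pi=\|m\ell\|^{1/2}\|m\ell\|^{-1/2}=1$ and $\dot\mu=\dot\lambda=0$. ∎

**Proposition 3.2.** *Let $x\in V_T$ satisfy $h(x)\ne(1,1)$. Then $H^0(M;\mathfrak{sl}_2)=0$ and $H^1(M;\mathfrak{sl}_2)\cong\ker(d\log g|_Y)$. If moreover $x\in V_T^\circ(F)$, then $\nu_T=\|m\|^s\|\ell\|^t|\omega|$ at $x$.*

*Proof.* Regard $\mathfrak{sl}_2$ as the vector fields on $\mathbb P^1$. Let $K$ be the cochain complex of the dual spine. It has one copy of $\mathfrak{sl}_2$ for each tetrahedron, face and edge of $T$, in degrees $0,1,2$.

Let $\mathcal L$ be the local system $T_{\xi(c)}\mathbb P^1$ on $\partial M$. Its monodromy is $h$. Let $D$ be its complex for the cusp triangulation. Evaluating a vector field at the vertices of each simplex gives a chain map $K\to D$.

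Choose a coordinate $w$ in which $\xi$ omits $\infty$, and choose one lift of each simplex. Use the bases $\partial_w,w\partial_w,w^2\partial_w$ and $\partial_w$. Put $x_{ij}=w_i-w_j$ and
$$P_a=x_{01}x_{23},\qquad P_b=x_{02}x_{13},\qquad P_c=x_{03}x_{12}.$$
Up to sign, the evaluation maps behave as follows.

- *Face.* The map is an isomorphism with determinant $x_f=x_{01}x_{02}x_{12}$.
- *Tetrahedron.* The map is injective, and $dz$ is a coordinate on its cokernel. Since $\partial z/\partial w_3=-x_{01}x_{02}/(x_{12}x_{03}^2)$, we have $\mathrm{vol}_{F^4}=P_c^2\,\mathrm{vol}_{\mathfrak{sl}_2}\wedge dz$.
- *Edge.* The map is onto, with kernel spanned by $H_e=x_{01}^{-1}(w-w_0)(w-w_1)\partial_w$. Testing on $H_e,\partial_w,w\partial_w$ gives $\mathrm{vol}_{\mathfrak{sl}_2}=x_e^{-2}\,H_e^*\wedge\mathrm{vol}_{F^2}$.

Since $D$ is acyclic, $H^0(K)=0$ and there is an exact sequence
$$0\to H^1(K)\to T_xY\to\bigoplus_eF\,H_e\to H^2(K)\to0.$$

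To compute the middle map, realise a variation of shapes by moving the vertices of each tetrahedron. The mismatch across a face is an infinitesimal Möbius regluing. The sum of these around $e$ is the derivative of the holonomy around $e$, which fixes the ends of $e$ and has multiplier $g_e$. So the middle map is $\pm(d\log g_e)_e$. This proves the first assertion, by an argument valid over any field of characteristic zero.

The cell dual to $e$ occurs twice in $\partial M$. Passing to the other end of $e$ reverses both its orientation and the sign of $\varepsilon(H_e)=\pm\frac12$. Hence $\phi$ is the sum of the coordinates in $\bigoplus_e FH_e$. Multiplicativity of torsion now gives
$$\omega=\pm\,\tau(D)\,\frac{\prod_\Delta P_c^2\ \prod_ex_e^2}{\prod_fx_f}\cdot\frac{dz_1\wedge\dots\wedge dz_N}{d\log g_1\wedge\dots\wedge d\log g_{N-1}}.$$

Take absolute values. Distribute $\|x_e\|^2$ among the tetrahedra around $e$ according to their angles, and distribute $\|x_f\|$ equally between its two tetrahedra. To compare lifts, use
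$$\|x_{\gamma i,\gamma j}\|=\|x_{ij}\|\,\|\rho(\gamma)'(w_i)\,\rho(\gamma)'(w_j)\|^{1/2}.$$
The numbers $\|\rho(\gamma)'(w_i)\|$ that occur are the transport factors $J$, and they multiply to exactly $\Pi$. Each tetrahedron is left with
$$\|P_a\|^{\dot a-1}\|P_b\|^{\dot b-1}\|P_c\|^{\dot c+1}=\|z\|^{\dot b-1}\|1-z\|^{\dot a-1}.$$
Thus $|\omega|=\|\tau(D)\|\,\Pi\,\nu_T$, and Lemma 3.1 finishes the proof. ∎

**Proof of Theorem A.** The tangent spaces of $Y$ are Lagrangian. By (2.1), $h$ is an immersion on the smooth curve $V_T^\circ$. By Proposition 3.2, the components meeting $V_T^\circ$ are therefore exactly the regular components meeting $V_T$.

So $V_T^\circ$ is $C_T$ minus a finite set, and $\nu_T=\nu|_{C_T(F)}$. Substitute this into §2.4. In (2.6), the omitted points, the isolated zeros of $d\ell$ and the components with constant $\ell$ account for only finitely many classes $o$. ∎

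**Remark 3.3.** Let $Z$ be a non-regular component of $V_T$ whose $F$-points are Zariski dense. It has dimension $k\ge1$, and $dg$ has generic rank $n\le N-2$ along it. Near a general point there are coordinates $(u,v)\in F^n\times F^{N-k-n}$ transverse to $Z$ with $\|\log g\|=O(\|u\|+\|v\|^2)$. So the set $\|\log g\|\le\epsilon$ has volume at least a constant times $\epsilon^{N-3/2}$. Dividing by $\epsilon^{N-1}$ shows that the mollified integral $\int\delta(g)\beta$ diverges there.

## 4. One triangulation sees every component

**Theorem 4.1.** *Let $\xi_1,\dots,\xi_k$ be equivariant maps from $\mathcal P$ to $\pi$-sets, each with infinite image. Then $M$ has an ideal triangulation such that every $\xi_i$ distinguishes the two ends of every lifted edge.*

The case $k=1$ is due to [KSS], and we use their idea of joining material vertices to cusps by tubes. For $k>1$, the regions that a tube must avoid can touch each other and could block it. Steps 1 and 2 prevent this.

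*Proof.* Call two cusps *separated* if every $\xi_i$ distinguishes them. Given finitely many cusps, some cusp is separated from all of them. Otherwise $\pi$, which is transitive on $\mathcal P$, would be a finite union of cosets of subgroups of infinite index. This is impossible by B. H. Neumann's lemma [BN].

**Step 1: labels.** Fix a Riemannian metric on $M$, and choose the following in order.

- A number $\delta>0$ smaller than every displacement of a nontrivial deck transformation.
- On one cusp, $k+1$ points within $\delta/2$ of each other. Translate them to each other cusp.
- A number $\eta<\delta/4$ such that the $\eta$-balls about these $k+1$ points are disjoint.
- By compactness, a number $\eta'<\eta$ such that every $\eta'$-ball lies in a closed coordinate ball or half-ball of diameter less than $\eta$ with connected complement.
- A simplicial triangulation of $M$ with mesh $\epsilon<\eta'/(2k)$.

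Label each lifted vertex $v$ equivariantly by a cusp $c(v)$, so that:

(i) distinct vertices at distance at most $\delta$ have separated labels;

(ii) a vertex lying on a cusp $c$ has a label separated from $c$.

This can be done one orbit at a time, since each choice must be separated from only finitely many cusps.

**Step 2: paths.** Fix $v$. Let $W$ be the set of vertices other than $v$ whose labels are not separated from $c(v)$. By (i), $W$ is at distance more than $\delta$ from $v$. Also, a set of diameter at most $\delta$ contains at most $k$ points of $W$, one for each $\xi_i$.

Hence one of the $k+1$ marked points on the cusp $c(v)$, say $y$, is at distance at least $\eta$ from $W$.

Let $Z$ be the union of the closed stars of the vertices in $W$. A connected union of $k+1$ stars would have its centres within $2k\epsilon<\delta$ of each other. So every component of $Z$ consists of at most $k$ stars, and it lies in an $\eta'$-ball about a point of $W$. It is therefore contained in a set with connected complement that misses $v$ and $y$. Thus no single component of $Z$ separates $v$ from $y$.

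Since $\tilde M$ is simply connected, the incidence graph of the components of $Z$ and of its complement is a tree. So $Z$ itself does not separate $v$ from $y$.

Now cone off $\partial M$ to an ideal vertex. Follow a generic path from $y$ towards $v$ outside $Z$, stop at the first tetrahedron containing $v$, and erase loops. This gives a chain of face-adjacent tetrahedra that begins with one having the ideal vertex $c(v)$. Every vertex of every face crossed has a label separated from $c(v)$. For the first face, (ii) ensures that $v$ is not one of its vertices.

Choose such a chain for one $v$ in each orbit.

**Step 3: disjoint arcs.** Let $\Sigma\subset M$ be the simple polyhedron dual to the coned triangulation. Its faces are discs. Its complementary regions are a collar of $\partial M$ and embedded balls $R_v$. We realise the projected chains by disjoint embedded arcs in $\Sigma$.

In a tetrahedron with vertices in $\mathbb Z/4$, the polyhedron $\Sigma$ consists of six quadrilaterals dual to the edges.

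- Draw each passage between faces $ijk$ and $ijl$ in the quadrilateral $ij$, close to the edge $ij$.
- For a chain that ends at the vertex $i$, material or ideal, use the quadrilateral $(i+1,i+2)$. Draw an arc from the face opposite $i$ to the triple line $(i,i+1,i+2)$, staying close to the other triple line.

Using parallel copies, all these pieces are disjoint.

Near a face of the triangulation, $\Sigma$ is a tripod times an interval. The configuration space of labelled points on a tripod is connected. So the pieces arriving from the two sides can be joined in the required pairing by disjoint arcs transverse to the triple line.

The lifted arc for $v$ meets the region of the cusp $c(v)$ and the ball $R_v$ only at its ends. Every other region it touches has a label separated from $c(v)$.

**Step 4: tubes.** Take thin disjoint regular neighbourhoods $N_v$ of the arcs. Remove their interiors from $\Sigma$, and add the spheres $\partial N_v$. The result is a simple polyhedron.

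Its faces are still discs. Old faces are cut along properly embedded arcs, and $\Sigma\cap\partial N_v$ is a connected graph on a sphere. At the two ends of $N_v$ there are bigon faces, separating it from the collar and from $R_v$. These bigons have disjoint closures.

Label the lifted tube by $c(v)$, and each lifted collar by its own cusp. The labels on the two sides of an end bigon are equal. Across every other face they are separated.

Delete the open bigons one at a time, for each $v$ first the one at the collar end. Each deletion joins an embedded ball $Q$ to the collar along a disc, so the collar remains a collar. The polyhedron remains simple.

The faces also remain discs. Along each of the two sides of the bigon, a face of $Q$ merges with a face not on $Q$. These two faces of $Q$ are different: in the cover, the regions beyond them are adjacent and have separated labels. So two different discs are each attached to another disc along a single arc.

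At the end we have a connected simple spine of $M$ that has vertices and whose faces are discs. It is a special spine, hence dual to an ideal triangulation [Ma]. Each lifted region is labelled by its own cusp, and adjacent regions have separated labels. ∎

**Proof of Theorem B.** There are finitely many components of $X$ with nonconstant $h$. At the generic point of each, some peripheral element has a multiplier of infinite order. It has only two periodic points, while $\xi$ takes at least three values. So $\xi$ has infinite image. Apply Theorem 4.1 to these generic points. Then $C_T=C$, which also shows that $C$ is a curve, and Theorem A gives the state integrals.

Now let $M$ be a knot exterior in $S^3$. If $\xi$ takes at most two values, a meridian fixes all of them. Since the meridian normally generates $\pi$, the representation is reducible. So every irreducible $\mathrm{SL}_2$-representation with a chosen peripheral eigenline gives a point of $X$, and $h$ is the pair of squared eigenvalues. The curve of each factor in question therefore lies, in squared coordinates, in the closure of $h(V_T)$. ∎

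The period is a literal point count at almost all primes, by Weil's classical computation [W]. Let $\bar C$ be the smooth projective model of $C$, and put
$$e_x=1+\operatorname{ord}_x\omega+s\operatorname{ord}_xm+t\operatorname{ord}_x\ell.$$

**Corollary 4.2.** *$\hat{\mathcal E}_M$ is finite exactly when $e_x>0$ for all $x\in\bar C(F)$. Suppose this holds, and that $F$ is non-Archimedean with residue field $\mathbb F_q$ and $\mathrm{vol}(\mathcal O_F)=1$. If the residue characteristic is outside a finite set depending only on $M$, then*
$$\hat{\mathcal E}_M=\frac1q\sum_{x\in\bar C(\mathbb F_q)}\frac{q-1}{q^{e_x}-1}.$$
*All but a bounded number of the summands equal $1$.*

*Proof.* Near $x$, the measure $\nu$ is comparable to $\|u\|^{e_x-1}|du|$, and $\bar C(F)$ is compact. This gives the first claim.

Invert finitely many primes so that $\bar C$ is smooth and proper, and so that the divisors of $m,\ell,\omega$ are supported on a finite étale subscheme. Each residue disc then has a coordinate $u$, ranging over the maximal ideal, in which $\nu=\|u\|^{e_x-1}|du|$. Its mass is $(1-q^{-1})/(q^{e_x}-1)$. ∎

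## 5. Strict angles

We show that, when the angles are strict, every representation missed by the gluing equations reappears at infinity. Expanding degenerate edges in a small parameter is an idea of Segerman [Se]. Here the angle structure guarantees that such an expansion exists to leading order.

**Lemma 5.1.** *Suppose $T$ has a strict angle structure and $x\in X(F)\setminus V_T$. Then there are $\zeta\in\mathcal A$, a nonzero cocharacter $n$ of $\mathcal A_0$, and a rational family $z(\epsilon)\in Y$ such that*
$$g(\zeta\epsilon^n)=1,\qquad h(\zeta\epsilon^n)=h(x),\qquad z(\epsilon)=\zeta\epsilon^n\,(1+O(\epsilon))\ \text{ as }\epsilon\to0.$$

*Proof.* Call a set $\mathcal D$ of edges *closed* if a face with two sides in $\mathcal D$ has all three in $\mathcal D$. A closed set partitions the vertices of each tetrahedron, with type $1111$, $211$, $22$, $31$ or $4$. Suppose $\mathcal D$ is closed, nonempty and not everything.

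*Some tetrahedron has type $211$ or $22$.* Suppose not. Then the neighbours of a tetrahedron of type $1111$ also have that type, so by connectedness it does not occur. Hence some tetrahedron has type $31$. Consider the cusp triangle at its singleton vertex. Each adjacent cusp triangle has two corners outside $\mathcal D$, so it too lies at the singleton of a tetrahedron of type $31$. Since $\partial M$ is connected, all cusp triangles are of this kind. This is absurd.

Let $n_1,n_2,n_3$ count the edges, faces and tetrahedra whose edges all lie in $\mathcal D$. Count each edge as half its angle sum, and each face as one half in each adjacent tetrahedron. Types $1111$, $31$ and $4$ contribute $0$, $\frac12-\frac12$ and $1-2+1$ to $n_1-n_2+n_3$. Types $211$ and $22$ contribute half an angle and a whole angle. By strictness,
$$n_1-n_2+n_3>0.\tag{5.1}$$

Now suppose also that $\xi$ agrees at the two ends of each edge of $\mathcal D$. A *cocycle on $\mathcal D$* assigns a vector $u(ij)\in T_{\xi(i)}\mathbb P^1$ to each oriented lifted edge of $\mathcal D$. It must be equivariant and antisymmetric, with sum zero around each face of $\mathcal D$.

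Cocycles form the kernel of the first map in the twisted cochain complex $F^{n_1}\to F^{n_2}\to F^{n_3}$. The second map is onto: solve along a spanning forest of the dual graph rooted at the tetrahedra not of type $4$. So (5.1) gives a nonzero cocycle. Its zero set is a strictly smaller closed set.

Let $\mathcal D_0$ be the set of all edges, and $\mathcal D_1$ the set of edges whose ends have the same value of $\xi$. The set $\mathcal D_1$ is closed, nonempty and proper. Iterating the construction gives
$$\mathcal D_0\supsetneq\mathcal D_1\supsetneq\dots\supsetneq\emptyset,$$
with cocycles $u_k$ on $\mathcal D_k$ whose zero set is $\mathcal D_{k+1}$, for $k\geq1$.

Choose a coordinate $w$ in which $\xi$ omits $\infty$, and put $u_0(ij)=w_i-w_j$. Define
$$x_{ij}=\epsilon^ku_k(ij)\qquad\text{for }ij\in\mathcal D_k\setminus\mathcal D_{k+1}.$$
If $\rho(\gamma)=\left(\begin{smallmatrix}*&*\\p&q\end{smallmatrix}\right)$, then every edge satisfies
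$$x_{\gamma i,\gamma j}=\frac{\det\rho(\gamma)}{(pw_i+q)(pw_j+q)}\,x_{ij}.$$
So the ratios $x_{ik}x_{jl}/(x_{il}x_{jk})$ descend to a point $\zeta\epsilon^n\in\mathcal A$.

As in Lemma 2.1(2), products along normal curves telescope in the side lengths $x_{jk}/(x_{ij}x_{ik})$. Under $\gamma$ these lengths are multiplied by $1/\rho(\gamma)'(w_i)$, which is $h_\gamma(x)$ when $\gamma$ fixes the cusp $i$. Hence $g=1$ and $h=h(x)$.

Within one tetrahedron we can write $u_k(ij)=w_i^{(k)}-w_j^{(k)}$ on the edges of $\mathcal D_k$. The points $w_i(\epsilon)=\sum_k\epsilon^kw_i^{(k)}$ then satisfy $w_i(\epsilon)-w_j(\epsilon)=x_{ij}(1+O(\epsilon))$. Let $z(\epsilon)$ be their cross-ratios. A tetrahedron of type $211$ or $22$ for $\mathcal D_1$ degenerates as $\epsilon\to0$, so $n\neq0$. ∎

**Proof of Theorem C(1).** By Lemma 5.1, every $x\in X(F)\setminus V_T$ has $h(x)\in\mathcal N_T$. So $\mathcal E[C_T]=\mathcal E[C]$ outside $\mathcal N_T$. If $\mathcal N_T$ is finite, each missed regular component has only finitely many $F$-points, because $h$ is nonconstant on it. Such a component contributes nothing. Apply Theorem A. ∎

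In logarithmic coordinates, the tangent line to one factor of $Y$ is spanned by $(1-z,z,-1)$. So the tangent spaces of $Y$ extend continuously to Lagrangian subspaces $L_z$, for $z\in\mathbb P^1(F)^N$.

Call $T$ *nondegenerate over $F$* if $d\log g|_{L_z}$ is onto whenever $z$ is a limit of points $z_j\in Y$ with $g(z_j)\to1$. For example, the figure-eight triangulation has $g=z_1(z_1-1)z_2(z_2-1)$. Surjectivity fails only at $z_1=z_2=\frac12$, where $g=\frac1{16}$. So it is nondegenerate over every $F$.

Summability in Theorem C(2) has the following meaning. Let $k_j\ge0$ be Schwartz–Bruhat functions of mass $1$ on $B^{N-1}$ that tend to $0$, uniformly and in $L^1$, outside each neighbourhood of $1$. Then, with $\hat\beta$ as in (2.4),
$$\int\hat k_j(\alpha)\,\hat\beta(\alpha)\,d\alpha\longrightarrow\hat{\mathcal E}_M.$$
This includes Gaussian damping in the Archimedean case and conductor cut-offs in the non-Archimedean case. In view of [P], I claim no novelty for convergence to the gluing-curve integral over $\mathbb Q_p$.

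**Proof of Theorem C(2).** Suppose $x\in X(F)\setminus V_T$, and take the family of Lemma 5.1. The vector
$$n=\lim_{\epsilon\to0}\ \epsilon\,\frac{d\log z(\epsilon)}{d\epsilon}$$
is nonzero, lies in $L_{z(0)}$, and is killed by $d\log g$ and $d\log h$. This contradicts (2.1). So $X(F)\subset V_T$, and Theorem A gives the first claim.

Give $\mathcal A$ an invariant metric. By compactness of $\mathbb P^1(F)^N$, there is a neighbourhood $U$ of $1$ such that $g$ is uniformly submersive on $Y\cap g^{-1}(U)$.

Around a point of $Y$, take the chart that multiplies the smallest of $z,z',z''$ in each tetrahedron by $1+u$. On charts of a small fixed radius, the derivatives of $\log g$ are uniformly bounded. Since the angles are strict, the density of $\beta$ in such a chart is $O(e^{-cR})$ for some $c>0$, where $R$ is the distance from a base point.

Cover $Y\cap g^{-1}(U)$ by such charts, using polynomially many in $R$ within distance $R$, and take a partition of unity. By the implicit function theorem, each piece of $\beta$ pushes forward to a continuous density that is $O(e^{-cR})$. The sum converges uniformly.

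So $g_*\beta$ has a continuous density near $1$, and its value at $1$ is the mass of $\nu_T$, namely $\hat{\mathcal E}_M$. The measure $\beta$ is finite, so Fourier inversion identifies $\int\hat k_j\hat\beta$ with $\int k_j\,g_*\beta$. This tends to the value of the density at $1$. ∎

## 6. Proof of Theorem D

**The triangulation.** Let $M$ be the once-punctured torus bundle with monodromy $L^2R^3$. The trace is $8$, so $M$ is hyperbolic and $H_2(M)=0$. Let $T$ be its layered triangulation [Gu], described as follows.

Take bases $(u_k,v_k)$ of $\mathbb Z^2$ with
$$(u_{k+1},v_{k+1})=\begin{cases}(u_k,\ u_k+v_k)&k\equiv1,2\pmod5,\\(u_k+v_k,\ v_k)&k\equiv3,4,0\pmod 5.\end{cases}$$
The tetrahedron $\Delta_k$ is the parallelogram spanned by $u_k,v_k$, with bottom diagonal $u_k-v_k$ and top diagonal $u_k+v_k$. Put $z_k$ on its diagonals, $z_k'$ on its $u_k$-sides and $z_k''$ on its $v_k$-sides. Following each edge from its creation to its removal gives
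$$z_1(z_2'')^2z_3=1,\qquad z_3(z_4')^2z_5=1,\qquad z_4(z_5')^2z_1=1,$$
$$(z_2z_1''z_3''z_4''z_5'')^2=1,\qquad z_4z_5(z_1'z_2'z_3')^2=1.\tag{6.1}$$
The fifth equation follows from the others.

Write $u=u_1$ and $v=v_1$. The tetrahedra $\Delta_1$ and $\Delta_2$ share the face $(0,u,u+v)$, and their other vertices are $v$ and $2u+v$. Let $T'$ be the result of the 2–3 move on this face.

An eigen-covector of the monodromy has irrational slope and positive eigenvalue. It therefore orders $\mathbb Z^2$ compatibly with all identifications. This orders both $T$ and $T'$.

**Angles.** In units of $1/40$, give $\Delta_1,\dots,\Delta_5$ the angles
$$(16,12,12),\quad(10,8,22),\quad(20,8,12),\quad(12,24,4),\quad(12,26,2).$$
Each of the five edge sums corresponding to (6.1) is $80$.

Along the edges $u+v,\ u,\ v$ of the common face, $\Delta_1$ has angles $(16,12,12)$ and $\Delta_2$ has angles $(22,8,10)$. These are the row and column sums of
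$$(n_{jk})=\begin{pmatrix}0&7&9\\11&0&1\\11&1&0\end{pmatrix}.$$
Number the vertices of the face by their opposite edges, and let $P,Q$ be the apexes of $\Delta_1,\Delta_2$. Give the new tetrahedron $PQjk$ the angle $n_{jk}$ on $Pj$ and $Qk$, and the angle $n_{kj}$ on $Pk$ and $Qj$. The three new tetrahedra have angles
$$(38,1,1),\qquad(20,9,11),\qquad(22,7,11),$$
with the first entry on $PQ$. So the move is strictly angled.

The same linear equations can be solved in $B$, so every $\ddot\theta$ extends across the move. The move preserves the holonomies. It also preserves $o(\ddot\theta)$, because the $y^f_{ij}$ may be left unchanged on all faces common to $T$ and $T'$.

**All components are regular.** Put $b=z_4$, $c=z_5$, $k=z_2''(1-b)(1-c)$ and $r=1-b-c$. The second and third equations of (6.1) give $z_3=(1-b)^2/c$ and $z_1=(1-c)^2/b$. The first becomes $k^2=bc$. Then
$$z_2z_1''z_3''z_4''z_5''=\frac{r^3-rk^2+k^4}{k^2(r-k+k^2)},$$
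so the fourth equation becomes
$$(r-k)(r^2+rk-k^2)(r^3-k^3+2k^4)=0.$$

This polynomial is squarefree. The map $(b,c,k)\mapsto(r,k)$ from the surface $k^2=bc$ is a double cover, branched only along the lines $1-r=\pm2k$, which are not among its factors. So the gluing equations define a generically reduced curve. By the proof of Theorem A, all components of $V_T$, and of its open subset $V_{T'}$, are regular. Thus rule (R) discards no component in this example.

**The lost component.** With $\Phi=w^2+w+1$, the component $r=k$ is parametrised by
$$(z_1,\dots,z_5)=\Big(\frac{(w+1)^2}\Phi,\ \frac{(w+1)^2}w,\ \frac{(w+1)^2}\Phi,\ \frac{w^2}\Phi,\ \frac1\Phi\Big).$$
On it, $z_1z_2''=1$. This says that $P$ and $Q$ have the same image in $\mathbb P^1$. So the component is disjoint from $V_{T'}$.

The longitude bounds the fibre between $\Delta_4$ and $\Delta_5$. Multiplying the shapes below the three edges of that fibre, once for each end, gives
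$$\ell^{\pm1}=\big(z_3(z_4')^2\cdot z_4\cdot z_2(z_3''z_4'')^2\big)^2=\big(z_2z_3(z_3'')^2/z_4\big)^2.$$
On the lost component this equals $w^{-2}$, which is nonconstant.

By Theorem A, $\mathcal F_T-\mathcal F_{T'}$ is a sum of positive terms over the lost components. Take $\ddot\theta$ to be the displayed point of $V_T(F)$. The sum is then nonempty for all but finitely many $w\in F$. Likewise, $\mathcal E_T$ exceeds $\mathcal E_{T'}$ by a nonzero positive measure. ∎

This does not contradict the pentagon identity of [GK], which holds for almost all states on the boundary of the bipyramid. Here the remaining tetrahedra force a whole component of solutions into the exceptional set.

## References

- [BN] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954).
- [DG] T. Dimofte, S. Garoufalidis, *The quantum content of the gluing equations*, Geom. Topol. 17 (2013).
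- [F] H. Fang, *An edge-type state integral over local field and A-polynomials*, arXiv:2403.02098.
- [GK] S. Garoufalidis, R. Kashaev, *Quantum dilogarithms over local fields and invariants of 3-manifolds*, arXiv:2306.01331.
- [Gu] F. Guéritaud, *On canonical triangulations of once-punctured torus bundles and two-bridge link complements*, with an appendix by D. Futer, Geom. Topol. 10 (2006).
- [KSS] T. Kalelkar, S. Schleimer, H. Segerman, *Connecting essential triangulations I: via 2-3 and 0-2 moves*, arXiv:2405.03539.
- [Ma] S. Matveev, *Algorithmic Topology and Classification of 3-Manifolds*, Springer, 2007.
- [MW] S. Ming, B. Wu, *Adjoint Reidemeister torsion from hyperbolic gluing equations*, arXiv:2609.29299.
- [N] W. Neumann, *Combinatorics of triangulations and the Chern–Simons invariant for hyperbolic 3-manifolds*, in Topology '90, de Gruyter, 1992.
- [NZ] W. Neumann, D. Zagier, *Volumes of hyperbolic three-manifolds*, Topology 24 (1985).
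- [P] *$p$-adic pentagon identity and state integrals on ideal triangulations*, arXiv:2612.16867.
- [Po] J. Porti, *Torsion de Reidemeister pour les variétés hyperboliques*, Mem. Amer. Math. Soc. 128 (1997).
- [Se] H. Segerman, *A generalisation of the deformation variety*, Algebr. Geom. Topol. 12 (2012).
- [Si] R. Siejakowski, *Infinitesimal gluing equations and the adjoint hyperbolic Reidemeister torsion*, Tohoku Math. J. 73 (2021).
- [W] A. Weil, *Adeles and Algebraic Groups*, Birkhäuser, 1982.
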